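\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A complete classification of periodic Grover walks on distance-regular graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{center}{\textbf{Abstract}}\end{center}

\noindent
We determine the distance-regular graphs whose Grover walk is periodic. First, we prove an inequality between the first seven spectral moments of an arbitrary periodic graph. Together with a trace--rank inequality of Bhakta and Bhattacharjya, it leads to a proof that a periodic distance-regular graph of valency $k\geq3$ has all its eigenvalues in $\{0,\pm k/2,\pm k\}$, and hence has diameter at most $4$. The periodic distance-regular graphs turn out to be the cycles, the graphs $K_{k,k}$ and $K_{m,m,m}$, and the graphs with one of five exceptional intersection arrays. This solves the classification problem taken up by Yoshie [Periodicity of Grover walks on distance-regular graphs, arXiv:1805.07681], and extends the known results on strongly regular, Hamming and Johnson graphs to every diameter and every valency.

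\section{Introduction}

The Grover walk is a discrete-time quantum walk on the arcs of a graph. On a few graphs, every state of the walk returns exactly to itself after a fixed number of steps. Such graphs are called periodic, and deciding which graphs are periodic is one of the basic questions about the model. It has been studied for graphs with a prescribed period~\cite{ksy,yoshie_odd}, for graphs with few or integral eigenvalues~\cite{bb_integral,kubota}, and for highly regular graphs~\cite{hkss17,yoshie_drg}. In this paper, we answer it for all distance-regular graphs (see Theorem~\ref{classification}). As far as we know, the answer was previously available only for particular families and under restrictions on the diameter or the spectrum. We begin with the definitions, and then describe the earlier work and our results.

\subsection{Grover walks and periodicity}

All graphs are finite, simple and connected, and have at least two vertices. Let $G$ be a graph with vertex set $V$, edge set $E$ and adjacency matrix $A$, and put $n=|V|$. Each edge $uv$ gives two \emph{arcs} $(u,v)$ and $(v,u)$. Let $R$ be the permutation matrix that reverses every arc. Let $N$ be the vertex--arc matrix whose entry in row $v$ and column $(u,v)$ is $1/\sqrt{\deg v}$, and whose other entries are zero. The \emph{Grover walk} on $G$ is given by the unitary matrix
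\[
U=R(2N^*N-I).
\]

\begin{defi}
The graph $G$ is \emph{periodic} if $U^\tau=I$ for some positive integer $\tau$. The least such $\tau$ is the \emph{period} of $G$.
\end{defi}

The \emph{discriminant} of $G$ is $P=NRN^*$, and we work throughout with $B:=2P$. If $G$ is $k$-regular, then $B=\frac2kA$. An eigenvalue of $G$ means an eigenvalue of $A$.

A graph of diameter $D$ is \emph{distance-regular} if there are integers $c_i,a_i,b_i$ such that, whenever $x$ and $y$ are at distance $i$, the vertex $y$ has exactly $c_i$, $a_i$ and $b_i$ neighbours at distance $i-1$, $i$ and $i+1$ from $x$, respectively. Such a graph is regular of valency $k=b_0=c_i+a_i+b_i$. Its \emph{intersection array} is $\{b_0,\ldots,b_{D-1};c_1,\ldots,c_D\}$.

\subsection{Motivation and main results}

The distance-regular graphs of diameter $2$ are the strongly regular graphs. For these, the problem was solved in 2017 by Higuchi, Konno, Sato and Segawa.

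\begin{theorem}[\cite{hkss17}]
A strongly regular graph is periodic if and only if it is $C_5$, $K_{k,k}$ or $K_{m,m,m}$.
\end{theorem}

Yoshie~\cite{yoshie_drg} then turned to distance-regular graphs in general. He determined the periodic Hamming and Johnson graphs, and gave necessary conditions for the general case. Kubota~\cite{kubota} studied bipartite regular graphs with at most five distinct eigenvalues, which include the bipartite distance-regular graphs of diameter at most $4$. He settled the case of four eigenvalues and tabulated feasible spectra for five. Bhakta and Bhattacharjya~\cite{bb_integral} described the spectra of periodic regular graphs with integral eigenvalues. These results give no bound on the diameter. The obstacle is that a periodic graph may have irrational eigenvalues of arbitrarily large degree, as the cycles show.

Our starting point is an idea of Bhakta and Bhattacharjya~\cite{bb}, who used it to restrict the valency of Cayley graphs with perfect state transfer. If the eigenvalues of $B$ are algebraic integers, then the nonzero ones cannot be small on average, and so $\tr(B^2)\geq\rank(B)$. Since $\tr(B^2)$ counts closed walks, this turns an arithmetic condition into a combinatorial one. For a distance-regular graph it gives a lower bound on $b_1c_2$. We carry the same idea to higher powers of $B$, in a form that detects irrational eigenvalues. Our first result does not assume regularity.

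\begin{theorem}\label{main1}
Let $G$ be a periodic graph, and put $t_j=\tr(B^j)$. Then
\[
5t_4-4t_2-t_6\ \geq\ |t_5-5t_3+4t_1|+|t_7-7t_5+14t_3-8t_1|.
\]
The left side is zero if and only if every eigenvalue of $B$ is an integer.
\end{theorem}

The proof averages polynomials over complete sets of algebraic conjugates. Auxiliary polynomials are familiar from work on traces of algebraic integers~\cite{smyth}. The equal multiplicities of conjugate eigenvalues are central to the proof of the Bannai--Ito conjecture~\cite{bdkm}, and Galois theory was applied to periodic regular graphs in~\cite{ksy}.

For a distance-regular graph, Theorem~\ref{main1} gives an upper bound on $c_3$. This bound is almost always in conflict with the known growth of the numbers $c_i$, and we obtain our second result.

\begin{theorem}\label{main2}
Every eigenvalue of a periodic distance-regular graph of valency $k\geq3$ lies in $\{0,\pm k/2,\pm k\}$. In particular, such a graph has diameter at most $4$.
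\end{theorem}

The proof also identifies the graphs that survive, which gives the full classification.

\begin{theorem}\label{classification}
A distance-regular graph is periodic if and only if it is one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A cycle $C_n$, where $n\geq3$;
\item a complete bipartite graph $K_{k,k}$, where $k\geq1$;
\item a complete tripartite graph $K_{m,m,m}$, where $m\geq2$; or
\item a graph with one of the intersection arrays
\[
\{6,4,2;1,2,3\},\quad \{4,3,2,1;1,2,3,4\},\quad \{4,3,3,1;1,1,3,4\},
\]
\[
\{6,5,5,4;1,1,2,6\},\quad \{8,7,6,5;1,2,3,8\}.
\]
\end{enumerate}
\end{theorem}

All five arrays in (iv) are realized; see Table~\ref{tab:classification}. For valency $4$ we use the classification of Brouwer and Koolen~\cite{bk}. For the other valencies we need only general facts about distance-regular graphs, and no computer calculation.

\section{Preliminary results}

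In this section, we collect the known facts on periodicity, traces and intersection numbers that we need.

\subsection{Characterization of periodicity}

\begin{lemma}[\cite{hkss14}]\label{mapping}
The eigenvalues of $U$ are the numbers $e^{\pm i\arccos(\lambda/2)}$, where $\lambda$ is an eigenvalue of $B$, together with $|E|-n+1$ further eigenvalues $1$ and $|E|-n+\dim\ker(P+I)$ further eigenvalues $-1$.
\end{lemma}

A unitary matrix has finite order exactly when its eigenvalues are roots of unity. This gives the following standard criterion.

\begin{lemma}\label{criterion}
A graph is periodic if and only if every eigenvalue of $B$ has the form $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity. In this case, the eigenvalues of $B$ are algebraic integers, conjugate eigenvalues have equal multiplicities, and $\tr(B^j)$ is an integer for every $j\geq0$.
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{mapping}. The matrix $B$ is similar to the matrix obtained from $2A$ by dividing each row by the degree of its vertex. Hence its characteristic polynomial has rational coefficients, and the remaining statements follow.
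\end{proof}

The next lemma is the trace--rank inequality mentioned above. It comes from the arithmetic--geometric mean inequality, because the product of the nonzero eigenvalues is a nonzero integer.

\begin{lemma}[{\cite[Lemma~2.7]{bb}}]\label{trace_rank}
Let $M$ be a rational symmetric matrix whose eigenvalues are algebraic integers. Then $\tr(M^2)\geq\rank(M)$.
If $2$ is an eigenvalue of $M$, then $\tr(M^2)\geq\rank(M)+3$.
\end{lemma}

\subsection{Distance-regular graphs}

Let $G$ be distance-regular of valency $k$ and diameter $D$. It has exactly $D+1$ distinct eigenvalues. The number $k_i$ of vertices at distance $i$ from a given vertex satisfies $k_0=1$ and $k_{i+1}=k_ib_i/c_{i+1}$. The distance-$i$ matrices $A_i$ satisfy $AA_i=b_{i-1}A_{i-1}+a_iA_i+c_{i+1}A_{i+1}$. The following facts are taken from~\cite{bcn}.

\begin{lemma}\label{drg}
Let $G$ be a distance-regular graph.
\begin{enumerate}[label=\textup{(\roman*)}]
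\item \textup{\cite[Proposition~4.1.6]{bcn}} The $c_i$ are nondecreasing, the $b_i$ are nonincreasing, and $c_i\leq b_j$ whenever $i+j\leq D$.
\item \textup{\cite[Theorem~4.1.4]{bcn}} An eigenvalue $\theta$ has multiplicity $n/\sum_{i=0}^Dk_iu_i^2$, where $u_0=1$, $u_1=\theta/k$ and $c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i$ for $1\leq i<D$.
\item \textup{\cite[Theorem~5.4.1]{bcn}} If $D\geq3$ and $c_2\geq2$, then either $c_3\geq\frac32c_2$, or $D=3$ and $c_3\geq c_2+b_2$.
\item \textup{\cite[Proposition~1.13.1]{bcn}} If $a_1=0$ and $c_2=2$, then $n\leq2^k$.
\end{enumerate}
\end{lemma}

\section{Trace inequalities for periodic graphs}

In this section, we prove Theorem~\ref{main1} and one further inequality of the same kind.

Fix a positive integer $q$. For a polynomial $p$ with rational coefficients, let $[p]_q$ be the mean of $p(\zeta+\zeta^{-1})$ over the primitive $q$-th roots of unity $\zeta$. This is the mean of $p$ over the conjugates of $2\cos(2\pi/q)$. By Lemma~\ref{criterion}, if $G$ is periodic, then there are nonnegative integers $n_q$ such that
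\begin{equation}\label{orbits}
\tr p(B)=\sum_q n_q\,[p]_q\quad\text{for every such }p.
\end{equation}
Put $r(q)=\mu(q)/\varphi(q)$, where $\mu$ and $\varphi$ are the M\"obius and Euler functions. The mean of the primitive $q$-th roots of unity is $r(q)$, and so the mean of their $s$-th powers is
\[
r_s:=r\bigl(q/\gcd(q,s)\bigr).
\]
We have $r(1)=1$, $r(2)=-1$, $r(3)=-\frac12$ and $r(6)=\frac12$, while $|r(q)|\leq\frac14$ for all other $q$.

Write $x=\zeta+\zeta^{-1}$ and $C_s=\zeta^s+\zeta^{-s}$. We use the four polynomials
\begin{align*}
f(x)&=x^2(x^2-1)(4-x^2)=2+C_2-C_4-C_6,\\
g_5(x)&=x^5-5x^3+4x=C_5-C_1,\\
g_7(x)&=x^7-7x^5+14x^3-8x=C_7-C_1,\\
h(x)&=x^2(x^2-1)(x^2-2)(3x^2-7)=24+22C_2+15C_4+8C_6+3C_8.
\end{align*}

\begin{lemma}\label{means}
If $q\in\{1,2,3,4,6\}$, then $[f]_q=[g_5]_q=[g_7]_q=0$. For every other $q$, we have $[f]_q>0$ and $[f]_q\geq|[g_5]_q|+|[g_7]_q|$.
\end{lemma}
\begin{proof}
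We have $[f]_q=2(1+r_2-r_4-r_6)$ and $[g_p]_q=2(r_p-r_1)$ for $p\in\{5,7\}$. If $p\nmid q$, then $[g_p]_q=0$. If $p\mid q$, then $r_p=r(q/p)$, and $r_1$ is either $0$ or $-r(q/p)/(p-1)$. Hence
\begin{equation}\label{gp}
|[g_p]_q|\leq\frac{2p}{p-1}\,|r(q/p)|\quad\text{if }p\mid q.
\end{equation}
The first statement follows, since $f$ vanishes at $0,\pm1,\pm2$. Now let $q\notin\{1,2,3,4,6\}$.

Suppose first that $4\mid q$. Then $r_1=r_5=r_7=0$, so we only need to show that $[f]_q>0$. If $3\nmid q$, then $r_2=r_6$ and $[f]_q=2(1-r(q/4))>0$. Further, $[f]_{12}=6$ and $[f]_{24}=1$. If $12\mid q$ and $q\geq36$, then $|r_2|\leq\frac16$, $|r_4|\leq\frac14$ and $|r_6|\leq\frac12$, and again $[f]_q>0$.

Suppose next that $4\nmid q$. Then $r_2=r_4$, and $[f]_q=2(1-r_6)$, which is positive because $q\nmid6$. This suffices if $\gcd(q,35)=1$. If $q\in\{p,2p\}$ with $p\in\{5,7\}$, then $[f]_q=2p/(p-1)$, and the inequality follows from \eqref{gp}. In the remaining cases, $q/\gcd(q,6)$ is divisible by $5$ or $7$, so $[f]_q\geq\frac32$. If exactly one $p\in\{5,7\}$ divides $q$, then $q/p\geq3$, and \eqref{gp} gives $|[g_p]_q|\leq\frac54$. If both divide $q$, then \eqref{gp} gives
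\[
|[g_5]_q|+|[g_7]_q|\leq\frac52\cdot\frac16+\frac73\cdot\frac14=1.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main1}}]
The asserted inequality is $\tr f(B)\geq|\tr g_5(B)|+|\tr g_7(B)|$, and it follows from \eqref{orbits} and Lemma~\ref{means}. Moreover, $\tr f(B)=0$ if and only if $n_q=0$ for all $q\notin\{1,2,3,4,6\}$. This says that every eigenvalue of $B$ lies in $\{0,\pm1,\pm2\}$.
\end{proof}

The next inequality is needed only for one case of valency six.

\begin{lemma}\label{eighth}
If $G$ is periodic, then $3t_8-16t_6+27t_4-14t_2\geq0$.
\end{lemma}
\begin{proof}
The left side is $\tr h(B)$, so it is enough to show that
\[
[h]_q=24+44r_2+30r_4+16r_6+6r_8\geq0
\]
for every $q$. This holds if $r_2,r_4,r_6,r_8$ are all at least $-\frac14$. Put $q'=q/\gcd(q,2)$, so that $r_{2s}=r(q'/\gcd(q',s))$. If $r_{2s}<-\frac14$ for some $s\leq4$, then $q'/\gcd(q',s)\in\{2,3\}$, and hence $q'\in\{2,3,4,6,8,9,12\}$. For these values of $q'$, the mean $[h]_q$ equals $0,0,0,12,18,16,36$, respectively.
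\end{proof}

\section{Odd valencies and valency four}

The first case follows from the argument of \cite[Lemma~3.1]{bb}, which we recall.

\begin{lemma}\label{odd}
A periodic distance-regular graph of odd valency $k$ is $K_{k,k}$.
\end{lemma}
\begin{proof}
Let $\theta$ be an eigenvalue. Both $\theta$ and $2\theta/k$ are algebraic integers, and hence so is $\theta/k=\theta-\frac{k-1}{2}\cdot\frac{2\theta}{k}$. All conjugates of $\theta/k$ lie in $[-1,1]$. If $\theta\neq0$, their product is a nonzero integer, and so $\theta=\pm k$. Thus there are at most three distinct eigenvalues, and $D\leq2$. Since $\tr A=0$, the number $-k$ is an eigenvalue, and so the graph is bipartite. A bipartite graph of diameter at most $2$ is complete bipartite.
\end{proof}

\begin{lemma}\label{four}
A periodic distance-regular graph of valency $4$ is $K_{4,4}$ or $K_{2,2,2}$, or has intersection array $\{4,3,2,1;1,2,3,4\}$ or $\{4,3,3,1;1,1,3,4\}$.
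\end{lemma}
\begin{proof}
Brouwer and Koolen~\cite{bk} proved that a distance-regular graph of valency $4$ has one of $17$ intersection arrays. Four of these correspond to the cases in the statement. The other $13$ are listed below, each with one of its eigenvalues $\theta$.
\begin{center}
\begin{tabular}{lc@{\qquad\qquad}lc}
\toprule
Array & $\theta$ & Array & $\theta$\\
\midrule
$\{4;1\}$ & $-1$ & $\{4,3,3;1,1,2\}$ & $-1$\\
$\{4,2;1,2\}$ & $1$ & $\{4,3,3,3;1,1,1,4\}$ & $\sqrt6$\\
$\{4,3,1;1,3,4\}$ & $1$ & $\{4,2,2,2;1,1,1,2\}$ & $1$\\
$\{4,3,2;1,2,4\}$ & $\sqrt2$ & $\{4,2,2,2,2,2;1,1,1,1,1,2\}$ & $1$\\
$\{4,3,3;1,1,4\}$ & $\sqrt3$ & $\{4,3,3,3,3,3;1,1,1,1,1,4\}$ & $3$\\
$\{4,2,1;1,1,4\}$ & $-1$ & $\{4,3,3,2,2,1,1;1,1,2,2,3,3,4\}$ & $1$\\
$\{4,2,2;1,1,2\}$ & $1+\sqrt2$ & &\\
\bottomrule
\end{tabular}
\end{center}
In each case, the eigenvalue $\theta/2$ of $B$ is not an algebraic integer. By Lemma~\ref{criterion}, none of these graphs is periodic.
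\end{proof}

\section{Even valencies at least six}

Throughout this section, $G$ is a periodic distance-regular graph of valency $k=2m$ with $m\geq3$. Thus $B=A/m$.

\subsection{Nullity and trace identities}

When $D\geq2$, we write $a=a_1$, $b=b_1=2m-1-a$ and $c=c_2$, and we put
\begin{equation}\label{sigma}
\eps=m-c-1,\qquad \sigma=bc-m(m-2)=c^2+c+1-ac-\eps^2.
\end{equation}

\begin{lemma}\label{nullity}
The number $0$ is an eigenvalue of $G$. Moreover, $D\geq2$ and $1\leq\sigma<bc$.
\end{lemma}
\begin{proof}
We have $\tr(B^2)=nk/m^2=2n/m$, and $2$ is an eigenvalue of $B$. By Lemma~\ref{trace_rank}, the nullity of $A$ is greater than $n(m-2)/m$, which is positive. In particular, $G$ is not complete. For $\theta=0$, the sequence in Lemma~\ref{drg}(ii) begins with $u_0=1$, $u_1=0$ and $u_2=-1/b$. Since $k_2=kb/c$, we obtain
\[
1+\frac{2m}{bc}\leq\sum_{i=0}^Dk_iu_i^2<\frac{m}{m-2}=1+\frac{2}{m-2}.
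\]
Hence $bc>m(m-2)$. The bound $\sigma<bc$ holds because $m\geq3$.
\end{proof}

Suppose now that $D\geq3$. Fix a vertex, and let $\ee_i$ be the normalized characteristic vector of the set of vertices at distance $i$ from it. Then
\[
A\ee_i=\sqrt{b_{i-1}c_i}\,\ee_{i-1}+a_i\ee_i+\sqrt{b_ic_{i+1}}\,\ee_{i+1},
\]
where terms with an index outside $\{0,\ldots,D\}$ are omitted. Put $w_j=\ee_1^tA^j\ee_1$. Since $A\ee_0=\sqrt k\,\ee_1$, we have
\begin{equation}\label{moments}
t_1=0,\qquad t_{j+2}=\frac{nk\,w_j}{m^{j+2}}\quad\text{for }j\geq0.
\end{equation}
Set
\[
s=a+a_2,\qquad T=s+b_2=k+a-c.
\]
Then $w_0=1$, $w_1=a$, $w_2=k+a^2+bc$, and
\begin{equation}\label{square}
A^2\ee_1=a\sqrt k\,\ee_0+w_2\ee_1+s\sqrt{bc}\,\ee_2+\sqrt{bcb_2c_3}\,\ee_3.
\end{equation}
Taking inner products with $A\ee_1$ and with $A^2\ee_1$ gives
\begin{equation}\label{w34}
w_3=a(2k+a^2+2bc)+bca_2,\qquad w_4=w_2^2+a^2k+bc(s^2+b_2c_3).
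\end{equation}
We also note that $w_2-m^2=\sigma+a^2$ and $4m^2-w_2=bT+a$. Define
\begin{align}
X&=5m^2w_2-4m^4-w_4=(\sigma+a^2)(bT+a)-a^2k-bc(s^2+b_2c_3),\label{X}\\
Y&=w_3-5m^2a=a(a^2+2\sigma-3m^2)+bca_2,\label{Y}\\
Z&=w_5-7m^2w_3+14m^4a.\label{Z}
\end{align}

\begin{lemma}\label{key}
If $D\geq3$, then $X\geq m|Y|+|Z|/m$. If $D\geq4$ and $X=0$, then $D=4$ and $G$ is bipartite.
\end{lemma}
\begin{proof}
By \eqref{moments}, the traces of $f(B)$, $g_5(B)$ and $g_7(B)$ are $nkX/m^6$, $nkY/m^5$ and $nkZ/m^7$, respectively. So the inequality is Theorem~\ref{main1}. If $X=0$, then the $D+1$ distinct eigenvalues of $B$ lie in $\{0,\pm1,\pm2\}$. When $D\geq4$, all five values occur. Hence $D=4$ and $-k$ is an eigenvalue of $G$.
\end{proof}

\subsection{Diameter at most three}

\begin{lemma}\label{small}
If $D\leq3$, then $G$ is $K_{k,k}$ or $K_{m,m,m}$, or has intersection array $\{6,4,2;1,2,3\}$.
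\end{lemma}
\begin{proof}
By Lemma~\ref{nullity}, $D\geq2$ and $0$ is an eigenvalue. If $D=2$, then the eigenvalues other than $k$ are the roots of $x^2-(a-c)x-(k-c)$. Hence $c=k$, and $G$ is complete multipartite with $p$ parts of equal size, for some $p$. Its least eigenvalue is $-k/(p-1)$. Thus $2/(p-1)$ is an integer, and $p\in\{2,3\}$.

Let $D=3$, and let $2,0,\lambda,\lambda'$ be the distinct eigenvalues of $B$. A set of four numbers containing $0$ is not symmetric about $0$, so $G$ is not bipartite and $-2$ is not an eigenvalue of $B$. Therefore either $\{\lambda,\lambda'\}=\{1,-1\}$, or $\lambda$ and $\lambda'$ are quadratic conjugates.

In the second case, $\lambda$ and $\lambda'$ are the conjugates of $2\cos(2\pi/q)$ for some $q\in\{5,8,10,12\}$, and they have equal multiplicities. The equation $t_1=0$ forces $q=5$ and multiplicity $2$. Hence $t_2=10$, $t_3=0$ and $t_4=30$. By \eqref{moments}, $a=0$ and $w_2=3m^2$, that is, $(2m-1)c=m(3m-2)$. This is impossible, because $2m-1>1$ is coprime to both $m$ and $3m-2$.

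In the first case, $A^3-m^2A$ vanishes on the vectors orthogonal to the all-ones vector, and so it is a positive multiple of the all-ones matrix. On the other hand,
\[
A^3-m^2A=kaI+(\sigma+a^2)A+csA_2+cc_3A_3.
\]
Consequently,
\[
ka=\sigma+a^2=cs=cc_3>0.
\]
Thus $a\geq1$ and $a(b+1)=\sigma<bc$, which gives $a<c$. In particular $c\geq2$, and $c_3\geq c+1$ by Lemma~\ref{drg}(iii). Now \eqref{sigma} yields
\[
c^2+c\leq cc_3=\sigma+a^2=c^2+c+1-a(c-a)-\eps^2.
\]
Hence $a=1$, $c=2$, $\eps=0$ and $c_3=3$. It follows that $k=6$, $b=4$, $a_2=2$ and $b_2=2$.
\end{proof}

\subsection{Diameter at least four with $c_2\geq2$}

In this subsection, $D\geq4$ and $c\geq2$. By Lemma~\ref{drg},
\begin{equation}\label{growth}
b\geq c_3\geq\tfrac32c\qquad\text{and}\qquad b_2\geq c.
\end{equation}
Since $k=2c+2+2\eps=c+a_2+b_2$, we also have
\begin{equation}\label{eps}
0\leq a_2\leq2+2\eps,\qquad b=2c+1+2\eps-a,\qquad T=c+2+2\eps+a.
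\end{equation}
We treat the graphs without triangles first.

\begin{lemma}\label{trianglefree}
If $D\geq4$, $c\geq2$ and $a=0$, then $G$ has intersection array $\{8,7,6,5;1,2,3,8\}$.
\end{lemma}
\begin{proof}
Here $s=a_2$, and by \eqref{X} and \eqref{Y} the inequality $X\geq mY$ reads
\begin{equation}\label{azero}
\sigma(a_2+b_2)\geq a_2\cdot c(a_2+m)+b_2\cdot cc_3.
\end{equation}
If $a_2\geq1$, then $\eps\geq0$ by \eqref{eps}, and so $c(a_2+m)\geq c(c+2)>\sigma$. Therefore \eqref{azero} gives $cc_3\leq\sigma$, with strict inequality when $a_2\geq1$. As $\sigma\leq c^2+c+1$, we obtain $c_3\leq c+1$. By \eqref{growth}, $c=2$ and $c_3=3$. Then $6\leq\sigma=7-(m-3)^2$, so $m\in\{3,4\}$.

Suppose that $m=3$. Then $\sigma=7$, $b=5$ and $b_2=4-a_2$, so \eqref{azero} becomes $28\geq2a_2^2+24$. Hence $a_2\leq1$. By \eqref{w34}, $w_4=376$ if $a_2=0$, and $w_4=356$ if $a_2=1$. Neither number is divisible by $3$. Since $t_6=2nw_4/243$ is an integer, $243$ divides $n$. But $n\leq64$ by Lemma~\ref{drg}(iv), a contradiction.

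Thus $m=4$. Then $\sigma=6=cc_3$, so $a_2=0$ and $X=0$. By Lemma~\ref{key}, $G$ is bipartite of diameter $4$. The values $k=8$, $c_2=2$ and $c_3=3$ now determine the array.
\end{proof}

\begin{lemma}\label{triangles}
If $D\geq4$ and $c\geq2$, then $a=0$.
\end{lemma}
\begin{proof}
Suppose that $a\geq1$. Then $G$ is not bipartite, so $X>0$ by Lemma~\ref{key}. Since $\sigma\geq1$, equation \eqref{sigma} gives $a\leq c+1$. If $a=c+1$, then $\eps=0$ and $b=c$, contrary to \eqref{growth}. Hence $1\leq a\leq c$.

As $\sigma<bc$, we have
\[
(\sigma+a^2)a-a^2k=a\bigl(\sigma-a(b+1)\bigr)<ab(c-a).
\]
So $X>0$ implies that $(\sigma+a^2)T+a(c-a)>c(s^2+b_2c_3)$. Let $\gamma$ be a real number with $\gamma\leq c_3$. Then $s^2+b_2c_3\geq T\gamma-s(\gamma-s)$. Substituting $\sigma+a^2=c^2+c+1-a(c-a)-\eps^2$, we obtain
\begin{equation}\label{star}
T\bigl(c(\gamma-c-1)-1+\eps^2\bigr)+(T-1)a(c-a)<cs(\gamma-s).
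\end{equation}
We apply this according to the value of $c$, using \eqref{growth} and \eqref{eps} throughout.

\smallskip
\emph{Case $c\geq5$.} Take $\gamma=\frac32c$, and note that $T\geq s+c$. The quadratic form $s^2-\frac{23}{20}cs+\frac7{20}c^2$ is positive definite, so
\[
s(\gamma-s)\leq\tfrac7{20}c(s+c)\leq\tfrac7{20}cT.
\]
If $a<c$, then $(T-1)a(c-a)\geq(T-1)(c-1)>T(c-2)$. Thus \eqref{star} gives $\frac12c^2-3<\frac7{20}c^2$. If $a=c$, then $s\geq c$ and $s(\gamma-s)\leq\frac12c^2\leq\frac14cT$. Thus \eqref{star} gives $\frac12c^2-c-1<\frac14c^2$. Both inequalities are false for $c\geq5$.

\smallskip
\emph{Case $c=4$.} Take $\gamma=6$. Then \eqref{star} becomes
\[
T(3+\eps^2)+(T-1)a(4-a)<4s(6-s)\leq36,
\]
where $T=6+2\eps+a$, $\eps\geq-1$ and $b=9+2\eps-a\geq6$. If $\eps=-1$, then $a=1$, $a_2=0$ and $s=1$, and the first inequality reads $32<20$. If $\eps\geq0$ and $a\leq3$, the left side is at least $39$. If $a=4$, then $\eps\geq1$, and the left side is at least $48$.

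\smallskip
\emph{Case $c=3$.} Take $\gamma=5$. Since $s$ is an integer, \eqref{star} becomes
\[
T(2+\eps^2)+(T-1)a(3-a)<3s(5-s)\leq18,
\]
where $T=5+2\eps+a$ and $b=7+2\eps-a\geq5$. If $a\leq2$, then $\eps\geq0$, and the left side is at least $22$. If $a=3$, then $\eps\geq1$, and the left side is at least $30$.

\smallskip
\emph{Case $c=2$.} Take $\gamma=3$. Then \eqref{star} becomes
\[
T(\eps^2-1)+(T-1)a(2-a)<2s(3-s)\leq4,
\]
where $T=4+2\eps+a$ and $\eps=m-3\geq0$. This leaves $(k,a)\in\{(6,1),(6,2),(8,2)\}$. For these pairs, \eqref{X} with $c_3\geq3$ and \eqref{Y} give the following values.
\begin{center}
\begin{tabular}{ccccll}
\toprule
$(k,a)$ & $b$ & $\sigma$ & $T$ & Upper bound for $X$ & $Y$\\
\midrule
$(6,1)$ & $4$ & $5$ & $5$ & $16-8a_2(a_2-1)$ & $8a_2-16$\\
$(6,2)$ & $3$ & $3$ & $6$ & $20-6a_2(a_2+1)$ & $6a_2-34$\\
$(8,2)$ & $5$ & $2$ & $8$ & $-10a_2(a_2+1)$ & $10a_2-80$\\
\bottomrule
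\end{tabular}
\end{center}
For $k=6$ we have $a_2\leq2$. In the first row, $X<3|Y|$ if $a_2\leq1$, and $X\leq0$ if $a_2=2$. In the second row, $X<3|Y|$. In the third row, $X\leq0$. Each possibility contradicts $X>0$ or Lemma~\ref{key}.
\end{proof}

\subsection{Diameter at least four with $c_2=1$}

In the remaining case, the moments up to order six no longer suffice. We also use the terms of orders seven and eight.

\begin{lemma}\label{cone}
If $D\geq4$ and $c=1$, then $G$ has intersection array $\{6,5,5,4;1,1,2,6\}$.
\end{lemma}
\begin{proof}
By \eqref{sigma} and Lemma~\ref{nullity}, $\sigma=3-a-(m-2)^2\geq1$. Hence $m=3$ and $a\leq1$. Also $b_2=5-a_2\geq1$.

If $a=1$, then $b=4$, $\sigma=1$ and $T=6$. Thus $X\leq20-4a_2(a_2+1)\leq20$, while $3|Y|=3(24-4a_2)\geq24$. This contradicts Lemma~\ref{key}.

Therefore $a=0$, $b=5$, $\sigma=2$ and $T=5$. We find that
\[
X=50-5(a_2^2+b_2c_3)\qquad\text{and}\qquad Y=5a_2.
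\]
The inequality $X\geq3Y$ gives $a_2^2+3a_2+(5-a_2)c_3\leq10$, and so $(a_2,c_3)\in\{(0,2),(1,1),(0,1)\}$. If $(a_2,c_3)=(0,2)$, then $X=0$. By Lemma~\ref{key}, $G$ is bipartite of diameter $4$, and it has the stated array.

It remains to exclude $c_3=1$. In this case $X=25$, $w_2=11$, $w_3=5a_2$ and $w_4=146$. By \eqref{square},
\[
A^2\ee_1=11\ee_1+\sqrt5\,a_2\ee_2+\sqrt{5b_2}\,\ee_3,
\]
and therefore
\[
w_5=110a_2+5a_2^3+10a_2b_2+5b_2a_3.
\]
If $a_2=1$, then $Z=w_5-63w_3=20a_3-160$. Since $a_3\leq5$, Lemma~\ref{key} gives $25\geq15+20$, a contradiction.

Hence $a_2=0$. Now $Z=25a_3$, and Lemma~\ref{key} gives $a_3\leq3$. Put $\eta=a_3^2+b_3c_4$, where $b_3=5-a_3$. We have
\[
A^3\ee_1=11\sqrt6\,\ee_0+16\sqrt5\,\ee_2+5a_3\ee_3+5\sqrt{b_3c_4}\,\ee_4,
\]
so $w_6=2006+25\eta$. By Lemma~\ref{eighth} and \eqref{moments},
\[
0\leq3w_6-16\cdot9\,w_4+27\cdot81\,w_2-14\cdot729=75\eta-1155.
\]
Thus $\eta\geq16$. For each $a_3\in\{0,1,2,3\}$, this forces $c_4\geq4$.

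We can now bound the number of vertices. We have $k_0+k_1+k_2+k_3=1+6+30+150=187$ and $k_4=150b_3/c_4<188$. For $4\leq i<D$, we have $b_i\leq2$ and $c_{i+1}\geq4$, so $k_{i+1}\leq k_i/2$. Hence $n<187+2\cdot188<729$. Since $t_6=292n/243$ is an integer, $n\in\{243,486\}$. Since $t_8=2nw_6/2187$ is an integer as well, $9$ divides $w_6$, that is, $\eta\equiv4\pmod9$. As $16\leq\eta\leq30$, we get $\eta=22$. The only solution of $a_3^2+(5-a_3)c_4=22$ with $a_3\leq3$ is $a_3=2$, $c_4=6$. But then $D=4$, $k_4=75$ and $n=262$, a contradiction.
\end{proof}

\section{Complete classification}

We now put the cases together. Table~\ref{tab:classification} lists the resulting graphs with their distinct eigenvalues and periods.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llclc@{}}
\toprule
Graph & Intersection array & Vertices & Eigenvalues & Period\\
\midrule
$C_n$, $n\geq3$ & & $n$ & $2\cos(2\pi j/n)$ & $n$\\
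$K_2$ & $\{1;1\}$ & $2$ & $\pm1$ & $2$\\
$K_{k,k}$, $k\geq2$ & $\{k,k-1;1,k\}$ & $2k$ & $\pm k,0$ & $4$\\
$K_{m,m,m}$, $m\geq2$ & $\{2m,m-1;1,2m\}$ & $3m$ & $2m,0,-m$ & $12$\\
Hamming graph $H(3,3)$ & $\{6,4,2;1,2,3\}$ & $27$ & $6,\pm3,0$ & $12$\\
$4$-cube & $\{4,3,2,1;1,2,3,4\}$ & $16$ & $\pm4,\pm2,0$ & $12$\\
$AG(2,4)$ minus a parallel class & $\{4,3,3,1;1,1,3,4\}$ & $32$ & $\pm4,\pm2,0$ & $12$\\
$pg(5,5,2)$ & $\{6,5,5,4;1,1,2,6\}$ & $162$ & $\pm6,\pm3,0$ & $12$\\
Folded $8$-cube & $\{8,7,6,5;1,2,3,8\}$ & $128$ & $\pm8,\pm4,0$ & $12$\\
\bottomrule
\end{tabular}
\caption{The periodic distance-regular graphs. The two geometries stand for their incidence graphs.}
\label{tab:classification}
\end{table}

\begin{proof}[\textbf{Proof of Theorems~\ref{main2} and~\ref{classification}}]
Let $G$ be a periodic distance-regular graph of valency $k$. If $k=2$, then $G$ is a cycle. Lemma~\ref{odd} covers odd $k$, and Lemma~\ref{four} covers $k=4$. For even $k\geq6$, Lemma~\ref{small} covers $D\leq3$, and Lemmas~\ref{trianglefree}, \ref{triangles} and~\ref{cone} cover $D\geq4$. In every case, $G$ appears in Theorem~\ref{classification}.

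The intersection array determines the eigenvalues, and these are given in Table~\ref{tab:classification}. For $k\geq3$ they lie in $\{0,\pm k/2,\pm k\}$, which proves Theorem~\ref{main2}.

Conversely, for every graph in the table, each eigenvalue of $B$ is twice the cosine of a rational multiple of $\pi$. By Lemma~\ref{criterion}, all these graphs are periodic. Their periods follow from Lemma~\ref{mapping}.
\end{proof}

Four of the five exceptional arrays determine a unique graph; see \cite[Section~9.2]{bcn} and~\cite{bk}. The graphs with array $\{6,5,5,4;1,1,2,6\}$ are the incidence graphs of the partial geometries $pg(5,5,2)$. At least two such geometries exist~\cite{krcadinac,vls}. All of their incidence graphs are periodic, and we do not address the separate problem of enumerating these geometries. Finally, the folded $8$-cube has spectrum $\{[\pm8]^1,[\pm4]^{28},[0]^{70}\}$, which is one of the feasible spectra whose existence is marked as unknown in the tables of~\cite{kubota}.

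\end{document}
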